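\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Absence of Level Crossing and of Intrinsic Spin Transfer in
Disordered Hole Gas Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytic treatment of Laughlin's gauge experiment for the
spin-3/2 two-dimensional hole gas (2DHG) and the three-dimensional (3D)
Luttinger model with spin-independent on-site disorder. Numerical work on
the 2DHG has indicated that disorder removes the level crossings, and with
them the intrinsic spin accumulation. We prove this for every nonzero
disorder strength and every belt of at least $24\times24$ sites. With
probability one, the only degeneracies during the whole flux cycle are the
Kramers doublets at flux $0$ and $\pi$. The same is proved for all
sufficiently large 3D samples. We then send the circumference to infinity
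first, so that the gaps close and Landau-Zener tunneling can no longer be
avoided. The spin transfer of a slow cycle still vanishes, for a 2DHG belt
of any width and for a Luttinger slab of any sufficiently large thickness.
Neither localization nor weak disorder is assumed.
\end{abstract}

\maketitle

\section{Introduction}

An electric field can drive a transverse spin current in a semiconductor
with spin-orbit coupling.\cite{MNZ,Sinova} Since spin is not conserved,
such a current need not deposit any spin at the boundary. Laughlin's gauge
experiment\cite{Laughlin} tests this directly: a flux quantum is threaded
slowly through a belt, and the final spin density is compared with the
initial one. Sheng \textit{et al.}\cite{SSWH} carried out the test
numerically for the Rashba model, and Chen, Weng, and Sheng\cite{CWS} did
so for the 2DHG.\cite{BZ} The latter found a finite spin Hall conductance
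(SHC). Yet in disordered samples of up to $32\times32$ sites they saw only
avoided crossings, and hence no spin transfer. They suggested that this
null result is generic in metals and left the 3D Luttinger model open.
They also argued, without proof, that Landau-Zener tunneling\cite{Nomura}
in a large sample would not restore an intrinsic effect.

Later studies have examined the statistics of the avoided
crossings,\cite{gaps} the accumulation produced by a steady
current,\cite{edge} and the boundary spin of clean samples.\cite{clean}
To our knowledge the null result itself has not been proved. The rule of
von Neumann and Wigner\cite{vNW} makes it plausible, but that rule concerns
general perturbations, whereas the disorder here has one parameter for four
spin states. Disorder of this kind can leave degeneracies.\cite{MN} The
available simplicity theorems\cite{NNS,Mallick} apply to other models, and
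at one fixed value of the flux. They cannot exclude a crossing at a flux
that depends on the sample. Generic irreducibility of dispersion
relations\cite{FL} does not exclude it either. For an infinite belt, the
localization theorem of Ref.~\onlinecite{MS} requires a rank-one variation
of the potential, which is not available here. For a slab, localization is
not even expected at weak disorder.

In this paper we prove that the spin transfer vanishes for both models, in
two opposite orders of limits. Theorem~1 excludes all crossings in a finite
sample, apart from the Kramers doublets. Theorem~2 treats infinite
circumference, where the adiabatic theorem gives no information. Both
proofs use the fact that the relevant quantities are rational functions of
the site potentials. An identity that holds for weak disorder must then
also hold for infinite potentials, which we use to cut the sample into
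chains where the identity can be tested.

Several ideas are borrowed. The use of local Green matrices and large
potentials to study multiplicity appears in
Refs.~\onlinecite{NNS,Mallick}. The comparison of disorder configurations
that differ by a finite-rank term follows Jak\v{s}i\'c and Last,\cite{JL}
and the use of high barriers goes back to Simon and Spencer.\cite{SS} Our
Lemma~3 is in the spirit of Putnam's commutator inequality.\cite{Putnam}

Section~\ref{sec:model} defines the models and establishes how they mix
the spin. Section~\ref{sec:finite} treats the finite belt, and
Sec.~\ref{sec:infinite} the infinite one. The results and their limits are
discussed in Sec.~\ref{sec:dac}.

\section{Models and Spin Mixing}
\label{sec:model}

\subsection{Hamiltonian}

We set $\hbar=1$ and describe $H$ by its $4\times4$ blocks. For the 2DHG
of Ref.~\onlinecite{CWS} they are
\begin{align}
H(r,r+\hat x)&=T_x=-t+V_LS_x^2+iV_RS_y,\notag\\
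H(r,r+\hat y)&=T_y=-t+V_LS_y^2-iV_RS_x,\notag\\
H(r,r+\hat x\pm\hat y)&=\pm D_{xy},\qquad H(r,r)=h+\epsilon_r,
\label{H}
\end{align}
together with their adjoints. Here $D_{\mu\nu}=\frac14V_L\{S_\mu,S_\nu\}$
and $h=\mathrm{const}+2V_L(1-\langle k_z^2\rangle)S_z^2$. We assume
\begin{equation}
0<V_L<\tfrac49t,\qquad V_R\ne0,\qquad \langle k_z^2\rangle\ne1 .
\end{equation}
The GaAs values $V_L=0.345t$, $V_R=0.02t$, and
$\langle k_z^2\rangle\approx0.04$ satisfy these conditions. The 3D
Luttinger model\cite{CWS3} has $T_\nu=-t+V_LS_\nu^2$ along the three axes,
$\pm D_{\mu\nu}$ along all face diagonals, and $h=0$. We take $V_L$ in the
same range.

The sample has $N$ sites. It is open along $y$ and periodic in the other
directions, and a flux $\Phi$ is enclosed by the $x$ direction. A
\emph{layer} consists of all sites with a given $y$.

Every block in Eq.~(\ref{H}) commutes with time reversal $\Theta$, and
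$\Theta^2=-1$. The five matrices
\begin{gather}
\Gamma_1=\frac{\{S_y,S_z\}}{\sqrt3},\quad
\Gamma_2=\frac{\{S_z,S_x\}}{\sqrt3},\quad
\Gamma_3=\frac{\{S_x,S_y\}}{\sqrt3},\notag\\
\Gamma_4=\frac{S_x^2-S_y^2}{\sqrt3},\qquad \Gamma_5=S_z^2-\tfrac54
\end{gather}
anticommute and square to one. Hence $D_{\mu\nu}^2$ is a positive scalar,
and $D_{\mu\nu}$ interchanges the heavy- and light-hole projections
$P_{H,L}=(1\pm\Gamma_5)/2$.

Each $T_\nu$ is invertible, because its Hermitian part $-t+V_LS_\nu^2$ is
negative definite. The hopping from one whole layer to the next is
invertible for the same reason, since the diagonal bonds add only an
anti-Hermitian term to $T_y$. Solving $H\psi=0$ layer by layer, we obtain:

(UC) \emph{A nonzero zero mode of a stack of consecutive layers is nonzero
on both outer layers. If it is extended by zero to an adjoining layer,
then $H\psi$ is nonzero on that layer.}

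\subsection{Propagation along a chain}

We absorb the energy into the potentials and put $u_r=1/\epsilon_r$. Green
functions and Schur complements are rational in the $u_r$, and setting
$u_r=0$ deletes the site $r$. We call a site \emph{weak} if $u_r$ is small.
A property is \emph{generic} if it holds outside the zeros of a nonzero
polynomial. To show that a rational function is generically nonzero we may
delete sites and choose any potentials, whatever the actual disorder.

A \emph{chain} is a sequence of sites in which only consecutive ones are
coupled. Any shortest path is a chain. To leading order in its weak sites,
the Green function between the two ends of a chain is an ordered product.
Up to a sign, each weak site contributes $u_r$, each group of consecutive
sites that are not weak contributes its own Green function, and each
remaining bond contributes its hopping block.

\medskip\noindent\textbf{Lemma 1.} \emph{In each model there is a finite
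family of chains with common ends whose end-to-end Green functions span all
complex $4\times4$ matrices as the real potentials vary.}\medskip

We call this family a \emph{mixer}. The span of a rational function
contains its Taylor coefficients and is the same over every open set of
potentials. Adding weak sites at the ends multiplies the leading term by
invertible matrices, so a prolonged mixer is again a mixer.

\emph{Proof.} Put $d=\hat x+\hat y$ and take the staircase
$r_0,\dots,r_8$ with the steps
\begin{equation}
d,\ \hat y,\ \hat y,\ d,\ d,\ \hat x,\ \hat x,\ d .
\label{stair}
\end{equation}
It is a chain, since no $\hat x$ step is next to a $\hat y$ step.

For the 2DHG let the odd sites be weak. Each even site contributes
$(h+\epsilon)^{-1}$, which spans $P_H$ and $P_L$. The span of the Green
function therefore contains all the products
\begin{equation}
D_{xy}\,[P_\alpha T_yP_\gamma T_yP_H]\,[P_HT_xP_\delta T_xP_\beta]\,D_{xy}.
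\label{word}
\end{equation}
Let $R$ be the mirror operator $|m\rangle\to|{-m}\rangle$. In the sector
$R=\pm1$, with the basis proportional to
$|\frac32\rangle\pm|{-\frac32}\rangle$ and
$|\frac12\rangle\pm|{-\frac12}\rangle$, we have
\begin{gather}
T_y=\begin{pmatrix}p&q_\pm\\ q_\pm&w_\pm\end{pmatrix},\qquad
p=-t+\tfrac34V_L,\label{sector}\\
q_\pm=-\tfrac{\sqrt3}2(\pm V_L+iV_R),\quad
w_\pm=-t+\tfrac74V_L\mp iV_R.\notag
\end{gather}
Note that $p\ne0$, $q_\pm\ne0$, $q_+^2\ne q_-^2$, and $w_+\ne w_-$.

For $\alpha=H$, the two choices of $\gamma$ give the first bracket in
Eq.~(\ref{word}) the sector values $(p^2,p^2)$ and $(q_+^2,q_-^2)$. For
$\alpha=L$ they give $(pq_+,pq_-)$ and $(w_+q_+,w_-q_-)$. In each case the
two are independent. So the first bracket spans all matrices $AP_H$ with
$[A,R]=0$.

A quarter turn about $z$ takes $T_y$ to $T_x$, and takes $R$ to an operator
$R'$ that anticommutes with $R$. Since Eq.~(\ref{sector}) is symmetric, the
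second bracket spans all $P_HB$ with $[B,R']=0$. Now $1,R,R',RR'$ span all
operators on the heavy doublet, and $A$ and $B$ can be chosen to exchange
the two doublets. The products thus span all matrices.

For the Luttinger model let every site be weak except $r_2,r_3,r_6,r_7$.
Two neighbors along $\nu$ contribute $-T_\nu(\epsilon\epsilon'-T_\nu^2)^{-1}$,
which spans $1$ and $S_\nu^2$. The staircase therefore spans the algebra
$\mathcal C$ generated by $\Gamma_4$ and $\Gamma_5$. This algebra contains
every $T_\nu$ and is normalized by every $D_{\mu\nu}$. Continue the chain
with weak sites along $x$. Six of these $\hat x$ steps can be replaced by a
\emph{detour} in the $x\nu$ plane, with the steps
\begin{equation}
(1,1),(0,1),(1,1),(1,0),(1,-1),(1,-1),(1,-1).
\label{detour}
\end{equation}
It contributes $D_{x\nu}T_\nu D_{x\nu}T_xD_{x\nu}^3$, an invertible element
of $\mathcal CD_{x\nu}$. With an optional $xy$ detour and an optional $xz$
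detour we obtain four chains. They span $\mathcal C$, $\mathcal C\Gamma_3$,
$\mathcal C\Gamma_2$, and $\mathcal C\Gamma_3\Gamma_2$, and hence all
matrices. $\square$

\subsection{Splitting of a site by the flux}

From now on $L_x,L_y\ge24$ for the 2DHG, unless stated otherwise. For the
Luttinger model all sides exceed a fixed constant $L_0$, chosen large
enough to accommodate the chains used below.

Let $A$ be a stack of at least two layers containing a site $a$.
Eliminating the other sites of $A$ leaves a $4\times4$ matrix
$K_a+\epsilon_a$ on $a$.

\medskip\noindent\textbf{Lemma 2.} \emph{For generic potentials on
$A\setminus\{a\}$, the matrix $K_a$ is not a scalar. If
$\Phi\notin\pi\mathbb Z$, it generically has four distinct
eigenvalues.}\medskip

\emph{Proof.} One example suffices. Keep only a ring through $a$ that winds
once around the belt, and give its weak sites a common value $u$. Then
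$K_a=K^0+e^{i\Phi}M+e^{-i\Phi}M^\dagger$, where $K^0$ and $M$ commute with
$\Theta$. In the rings below, $M=u^k[M_0+O(u)]$ with $k\ge2$.

For the 2DHG call the pair of steps $(1,\pm1),(1,\mp1)$ a zigzag. Take the
ring $\hat x$, zigzag, $\hat x$, zigzag, followed by one more $\hat x$ if
$L_x$ is odd, and complete it with zigzags. Let every site be weak except
the first two apexes. Then $K^0=h+O(u)$, whose doublets tend to $P_H$ and
$P_L$. The two apexes insert arbitrary projections after the first two
factors $T_x$. By Eq.~(\ref{sector}), the spans of both $P_HM_0P_H$ and
$P_LM_0P_L$ then contain a matrix with the sector values $q_\pm^2$ (even
$L_x$) or $pq_\pm^2$ (odd $L_x$). For generic apex potentials neither block
is a scalar.

For the Luttinger model take a straight ring with one $xz$ detour away from
$a$, all sites being weak. Then $K^0=-2uT_x^2+O(u^2)$, whose doublets tend
to the eigenprojections $P$ of $n=S_x^2-\frac54$. Put
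$n'=(\Gamma_4+\sqrt3\Gamma_5)/2$, so that $\Gamma_5=(-n+\sqrt3n')/2$. Both
$T_x$ and $\Gamma_2T_x\Gamma_2$ are nonzero scalars on $P$, and
$P\Gamma_2P=0$. Hence
$PM_0P\propto P\Gamma_2T_zP\propto\Gamma_2n'P$, which is not a scalar.

In both models $K^0+\cos\Phi\,(M+M^\dagger)$ consists of two Kramers
doublets separated by at least a constant times $u$. This proves the first
claim. A matrix on a doublet that commutes with $\Theta$ is a quaternion,
so it has a nonzero traceless anti-Hermitian part unless it is a scalar.
The remaining term $i\sin\Phi\,(M-M^\dagger)$ therefore splits each doublet
at order $u^k$, while second-order corrections are $O(u^{2k-1})$.
$\square$

\section{Spin Transfer in a Finite Belt}
\label{sec:finite}

\subsection{Gauge experiment and level crossing}

The flux is raised as $\Phi(t)=2\pi\varphi(t/\tau)$, where $\varphi$ is
smooth, $\varphi(0)=0$, and $\varphi(1)=1$. Each bond with displacement
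$\delta x$ carries the phase $e^{i\theta\,\delta x}$, with
$\theta=\Phi/L_x$. The initial one-particle density matrix is $f(H)$, and
$\Delta S_z(y)$ denotes the change in the total $S_z$ of layer $y$ at time
$\tau$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a semialgebraic set of
dimension at most $N-1$ in $\mathbb R^N$ with the following property. For
all potentials outside it, the $4N$ levels are nondegenerate for every
$\Phi\notin\pi\mathbb Z$, and exactly twofold degenerate for
$\Phi\in\pi\mathbb Z$. For any disorder with a probability density we
therefore have, with probability one, $\Delta S_z(y)=O(1/\tau)$ for every
$y$ and every $f$.}\medskip

The last statement follows from the first. The pair of levels $(2m-1,2m)$
stays separated from all the others during the cycle. By the adiabatic
theorem\cite{Kato} its projection returns to itself up to $O(1/\tau)$ and
a gauge transformation, which does not affect the spin density.

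We use two standard results.\cite{BCR} A semialgebraic set is a finite
union of smooth manifolds; its dimension does not increase under polynomial
maps, and is at most that of its image plus that of its largest fiber. By
Chevalley's theorem, the projection of a complex algebraic set onto
$\mathbb C^n$ either lies in a hypersurface or contains all generic points.

For fixed $\Phi\in(0,\pi)$ let $\mathcal D_\Phi$ be the set of real
potentials for which $\dim\ker H\ge2$. We shall prove
\begin{equation}
\dim\mathcal D_\Phi\le N-3 .
\label{codim}
\end{equation}
Letting $\Phi$ vary adds at most one dimension, and restoring the energy as
a uniform shift of the potentials adds one more. Thus Eq.~(\ref{codim})
proves the theorem on $(0,\pi)$, and time reversal gives $(\pi,2\pi)$.

\subsection{Reduction to two sites}
\label{sec:two}

Suppose that Eq.~(\ref{codim}) fails. Then $\mathcal D_\Phi$ contains a
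smooth manifold $\mathcal M$ of dimension $N-2$ on which $\dim\ker H$ is
constant. Differentiating $H\psi=0$ along $\mathcal M$ gives
$\sum_r|\psi(r)|^2\delta\epsilon_r=0$. So the density of a zero mode is
normal to $\mathcal M$.

At one point of $\mathcal M$ choose a basis of the normal plane, and let
$\mathbf n(r)\in\mathbb R^2$ collect the $r$ components of its two vectors.
Then $\mathbf n(r)\ne0$ wherever $\psi(r)\ne0$. By (UC) this happens at one
site of the first layer and at one site of the last. If $\mathbf n$ takes
independent values there, call these sites $a$ and $b$. Otherwise some
third site has a value independent of both, and we pair it with the more
distant of the two. In either case $\mathbf n(a)$ and $\mathbf n(b)$ are
independent, and
\begin{equation}
y_b-y_a\ge(L_y-1)/2 .
\end{equation}

No nonzero tangent vector of $\mathcal M$ is supported on $\{a,b\}$. The
other $N-2$ potentials thus fill an open real set as we move on
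$\mathcal M$. Chevalley's theorem now gives:

($*$) \emph{For generic values of the other potentials there are complex
numbers $\epsilon_a,\epsilon_b$ for which $\dim\ker H\ge2$.}

The same argument disposes of $\Phi\in\pi\mathbb Z$. If a fourfold level
occurred on an open set of potentials, the set where $\dim\ker H\ge4$ would
contain a piece of hypersurface with normal $|\psi(r)|^2$. Choose $a$ with
$\psi(a)\ne0$. Then $K_a+\epsilon_a=0$ could be solved for an open set of
the other potentials, contrary to Lemma~2.

\subsection{Level repulsion}

It remains to disprove ($*$). Let $A$ consist of the layers $y\le y_a+1$,
$B$ of the layers $y\ge y_b-1$, and $C$ of those in between. Fix generic
real potentials on $A\setminus\{a\}$ and $B\setminus\{b\}$. Then $K_a$ and
$K_b$ have simple spectra, denoted by $\{-\alpha_i\}$ and $\{-\beta_j\}$,
and ($*$) holds for generic values of $u=(u_r)_{r\in C}$.

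For small $u$, eliminating all sites except $a$ and $b$ leaves the matrix
\begin{equation}
(K_a+\epsilon_a)\oplus(K_b+\epsilon_b)+O(u).
\end{equation}
The main term is normal, and each of its two blocks has at most one small
eigenvalue. A double zero mode therefore requires
$(\epsilon_a,\epsilon_b)$ to lie near one of the 16 points
$(\alpha_i,\beta_j)$. Near such a point we eliminate six more dimensions.
The result is an analytic $2\times2$ matrix
\begin{equation}
F=\operatorname{diag}(\epsilon_a-\alpha_i,\ \epsilon_b-\beta_j)+O(u),
\end{equation}
which has to vanish entirely. The equations $F_{11}=F_{22}=0$ determine
$\epsilon_a$ and $\epsilon_b$ as analytic functions of $u$. Substituting
them into $F_{12}$ gives an analytic function $g_{ij}(u)$.

We claim that $g_{ij}$ is not identically zero. Let $\psi$ and $\phi$ be
the zero modes of $A$ and $B$ at $\epsilon_a=\alpha_i$ and
$\epsilon_b=\beta_j$. By (UC), $\xi=(H\psi)(r)\ne0$ at some site $r$ of the
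first layer of $C$, and $\xi'=(H\phi)(r')\ne0$ at some site $r'$ of its
last layer. Join $r$ to $r'$ by a prolonged mixer whose other sites avoid
these two layers.

In 3D there is room for this when $L_0$ is large. In the 2DHG the region
$C$ has at least nine rows, which suffices. Go straight up from $r$, follow
the staircase (\ref{stair}), continue horizontally, and reach $r'$ by one
diagonal step. Go round the belt the longer way, using the mirror image of
the staircase if necessary. The horizontal part then has between $5$ and
$L_x-7$ steps, and the path is a chain.

Keep one chain of this mixer and delete the rest of $C$. The parts $A$ and
$B$ decouple when $u_ru_{r'}=0$, and
\begin{equation}
g_{ij}=-u_ru_{r'}\left[\xi^\dagger M\xi'+O(|u_r|+|u_{r'}|)\right].
\end{equation}
Here $M$ is the end-to-end Green function of the inner sites, multiplied by
the two end bonds. By Lemma~1, $\xi^\dagger M\xi'$ cannot vanish for all
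chains and all inner potentials. This proves the claim.

For almost every small real $u$, all 16 functions $g_{ij}$ are therefore
nonzero, and there is no double zero mode. This contradicts ($*$) and
proves Theorem~1. $\square$

\section{Spin Transfer at Infinite Circumference}
\label{sec:infinite}

We now reverse the order of limits. Let the $\epsilon_r$ be independent and
identically distributed with a density of bounded support, for example
uniformly on $[-W/2,W/2]$ with $W>0$. Let $f$ be smooth. This includes any
positive temperature, and also zero temperature with a smooth average over
an arbitrarily narrow window of Fermi energies.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix any $L_y\ge1$ for the 2DHG,
or any $L_y\ge L_0$ for the Luttinger model. Then, for every $y$,}
\begin{align}
\lim_{\tau\to\infty}\ \lim_{L_x\to\infty}\Delta S_z(y)&=0
&&\text{(2DHG)},\notag\\
\lim_{\tau\to\infty}\ \lim_{L_x,L_z\to\infty}\frac{\Delta S_z(y)}{L_z}&=0
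&&\text{(Luttinger)}.
\end{align}
\emph{The inner limits exist in probability and are not random.}

\subsection{Asymptotic velocity}

Let $s$ be $S_z$ on layer $y$, and let $\mathcal U(\tau,t)$ be the
propagator. Differentiating
$\mathcal U(\tau,t)f(H(\theta(t)))\,\mathcal U(\tau,t)^\dagger$ with
respect to $t$, and using the gauge equivalence of $\Phi=0$ and $2\pi$, we
find
\begin{equation}
\Delta S_z(y)=-\int_0^\tau\!dt\,\frac{\dot\Phi}{L_x}
\tr\left[s\,\mathcal U\,\partial_\theta f(H)\,\mathcal U^\dagger\right].
\label{exact}
\end{equation}
At fixed $\tau$ we may set $\theta=0$ in the operator
$\mathcal U\partial_\theta f\,\mathcal U^\dagger$, with an error $O(1/L_x)$
in norm. By Duhamel's formula its diagonal blocks are approximated
uniformly by functions of nearby potentials. The law of large numbers then
replaces the normalized trace by $\T$, the disorder-averaged trace per unit
length (belt) or area (slab) of the infinite system.

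The functional $\T$ is a finite faithful trace on covariant operators, and
time evolution is unitary for the norm $\T(A^\dagger A)^{1/2}$.\cite{BES}
Let $v=i[H,X]$ be the velocity along $x$. By the mean ergodic theorem,
\begin{equation}
\bar v=\lim_{T\to\pm\infty}\frac1T\int_0^Te^{iHt}\,v\,e^{-iHt}\,dt
\label{vbar}
\end{equation}
exists in this norm and is the \emph{same for both signs}. It is bounded,
commutes with $H$, and is odd under $\Theta$. Along a suitable sequence
$\pm T_n$ the convergence is almost surely strong.

Duhamel's formula shows that the time average of $\partial_\theta f(H)$ is
$f'(H)\bar v$. By the spectral theorem and the Riemann-Lebesgue lemma, the
double limit in Theorem~2 equals
\begin{equation}
-2\pi\,\T[s\,f'(H)\,\bar v].
\label{limit}
\end{equation}
At $W=0$ the operator $\bar v$ is the group velocity, and
Eq.~(\ref{limit}) is the long-belt form of the spin modulation computed in
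Ref.~\onlinecite{CWS}. We shall show that $\bar v=0$ in the presence of
disorder.

\subsection{Counting the channels}

Let $Q$ be a covariant projection commuting with $H$. Denote by
$\varrho_Q(E)$ the density of the absolutely continuous part of the matrix
measure $\langle r|Q\,\delta(E-H)|r'\rangle$.

\medskip\noindent\textbf{Lemma 3.} \emph{We have $\T(Qv)=0$ if
$\varrho_Q=0$ almost everywhere. In the slab the same holds if the rank of
$\varrho_Q(E)$ is bounded by a constant.}\medskip

\emph{Proof.} Let $\chi$ project on $x\ge1$. The current $j=i[H,\chi]$ is
supported on the sites with $x=0,1$. Let $\Pi$ project on these sites, and
let $\T_\perp$ be the averaged trace over them, taken per unit length along
$z$ in the slab. With $G=(H-E-i\eta)^{-1}$ put
\begin{equation}
b=\sqrt{\eta/\pi}\;\Pi GQ,\qquad F=bb^\dagger .
\end{equation}
Since $\int F\,dE=\Pi Q\Pi$, covariance gives
$\T(Qv)=\int\T_\perp(jF)\,dE$. The identity
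\begin{equation}
G^\dagger jG=i(\chi G-G^\dagger\chi)+2\eta\,G^\dagger\chi G
\end{equation}
shows that $\|b^\dagger jb\|\le4/\pi$. By the polar decomposition of $b$,
the operator $F^{1/2}jF^{1/2}$ obeys the same bound. We split its trace
into the spectral subspaces $F\le1$ and $F>1$, using $\|j\|$ on the first
and $4/\pi$ on the second. This yields
\begin{equation}
|\T_\perp(jF)|\le c\,\T_\perp\min(F,1)
\le\frac cn\left\langle\tr\min(F_n,1)\right\rangle ,
\label{count}
\end{equation}
with $c$ independent of $E$ and $\eta$. Here $F_n$ is the restriction of
$F$ to $n$ consecutive values of $z$, and $n=1$ for the belt. The last step
is Jensen's inequality in an eigenbasis of $F_n$.

As $\eta\to0$, the finite matrix $F_n$ tends almost everywhere to the
restriction of $\varrho_Q(E)$. Energies outside a bounded neighborhood $I$
of the spectrum make no contribution in this limit. Dominated convergence
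gives $|\T(Qv)|\le c|I|\,n^{-1}\sup\operatorname{rank}\varrho_Q$. In the
slab we let $n\to\infty$. $\square$

If $Q$ also lies in the subspace $\bar v>0$, then $\T(Qv)=\T(Q\bar v)$ is
positive unless $Q=0$. Take for $Q$ the part of that subspace which belongs
to the singular spectrum of $H$. Lemma~3 and time reversal show that
$\bar v$ vanishes on the whole singular subspace.

\subsection{Scattering by a local change of disorder}

On the absolutely continuous subspace we diagonalize $H$, with fibers
$\mathfrak h(E)$. There $\bar v$ acts as $\bar v(E)$. For a finite set
$\Lambda$, let $Z$ map the spinors on $\Lambda$ to their spectral
components in $\mathfrak h(E)$. Let $G_\Lambda$ be the restriction of
$(H-E-i0)^{-1}$ to $\Lambda$. Then
\begin{equation}
\varrho\equiv Z^\dagger Z=(G_\Lambda-G_\Lambda^\dagger)/2\pi i .
\label{rho}
\end{equation}

Resample the potentials on $\Lambda$, so that $H'=H+U$. Almost surely
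Eq.~(\ref{vbar}) holds for both $H$ and $H'$. Since $U$ has finite rank,
the wave operators $\Omega_\pm$ exist and are complete, and the scattering
operator $\Omega_+^\dagger\Omega_-$ has the fibers\cite{Yafaev}
\begin{equation}
1-2\pi i\,ZU(1+G_\Lambda U)^{-1}Z^\dagger .
\label{S}
\end{equation}
For $\psi$ in the absolutely continuous subspace,
$e^{-iH't}\Omega_\pm\psi-e^{-iHt}\psi\to0$ as $t\to\pm\infty$. The operator
$v$ is the same for $H$ and $H'$. Using Eq.~(\ref{vbar}) with each sign, we
get $\bar v'\Omega_\pm=\Omega_\pm\bar v$. Hence $\bar v(E)$ commutes with
the matrix (\ref{S}).

By Fubini's theorem this holds, for almost every sample and energy, on a
set of $U$ of positive measure. It therefore holds as a rational identity
in $U$.

For almost every $E$ the inverse $K=G_\Lambda^{-1}$ exists, because
$\det G_\Lambda$ is the boundary value of a nonzero function of bounded
characteristic. It has the form $K=H_\Lambda-E-\Sigma$, where the
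self-energy $\Sigma$ is supported on the sites coupled to the exterior.
From $U(1+G_\Lambda U)^{-1}=K-K(K+U)^{-1}K$ and the limit $U\to\infty$ we
obtain
\begin{align}
[\bar v(E),\,ZKZ^\dagger]&=0,\label{c1}\\
[\bar v(E),\,ZK(K+U)^{-1}KZ^\dagger]&=0\label{c2}
\end{align}
for every spin-independent $U$ on $\Lambda$.

\subsection{Belt}

Let $\Lambda$ consist of the columns $x=0,1$, and put
$\varrho_v=Z^\dagger\bar v(E)Z$. Since the singular subspace does not
contribute,
\begin{equation}
\T(\bar v^2)=\T(\bar vv)=\left\langle\int dE\,\tr(j\varrho_v)\right\rangle .
\label{D}
\end{equation}
Write $K=K_0-i\gamma$ with $K_0$ and $\gamma$ Hermitian. Then
$\gamma=\pi K\varrho K^\dagger$. The two halves of the exterior are
disconnected, so $\Sigma$ and $\gamma$ commute with $\chi$, and
$j=i[K_0,\chi]$.

Equation~(\ref{c1}) gives $\varrho_vK\varrho=\varrho K\varrho_v$. By
Eq.~(\ref{rho}) this means $K^\dagger\varrho_vK=K\varrho_vK^\dagger$, that
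is,
\begin{equation}
K_0\varrho_v\gamma=\gamma\varrho_vK_0 .
\end{equation}
The range of $\varrho_v$ lies in that of $\varrho$. So the range of
$K_0\varrho_v=K\varrho_v+i\gamma\varrho_v$ lies in that of $\gamma$. The
pseudoinverse $\gamma^+$ also commutes with $\chi$, and therefore
\begin{align}
\tr(\chi K_0\varrho_v)&=\tr(\chi K_0\varrho_v\gamma\gamma^+)\notag\\
&=\tr(\chi\gamma\varrho_vK_0\gamma^+)=\tr(\chi\varrho_vK_0).
\end{align}
Thus $\tr(j\varrho_v)=0$, and Eq.~(\ref{D}) gives $\bar v=0$.

\subsection{Slab}

No finite barrier cuts the slab in two. We show instead that the subspace
$\mathfrak h_+(E)$ on which $\bar v(E)>0$ has bounded dimension.

Let $\Lambda$ be a large box of full thickness together with its
\emph{rim}, the outside sites coupled to the box. For
$e,e'\in\mathfrak h_+(E)$ put $b=KZ^\dagger e$ and $c=KZ^\dagger e'$. Both
are supported on the rim, because $Z^\dagger e$ and $Z^\dagger e'$ are
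restrictions of solutions of $H\psi=E\psi$.

Time reversal maps $e'$ into the subspace $\bar v(E)<0$, and
$\Theta K=K^\dagger\Theta$. In terms of the nondegenerate antisymmetric
bilinear form $\omega(c,b)=\langle\Theta c,b\rangle$, Eq.~(\ref{c2})
therefore implies
\begin{equation}
\omega\big(c,(K+U)^{-1}b\big)=0\qquad\text{for all }U .
\label{omega}
\end{equation}

There is a distance $d_0$, independent of the lateral size of the box, such
that any two rim sites $r,r'$ more than $d_0$ apart can be joined by a
prolonged mixer inside the box. Indeed, we may place the mixer near $r$ and
lead a shortest path around it to $r'$. Keep one of its chains, send $U$ to
infinity on the rest of $\Lambda$, and take the coefficient of
$1/(U_rU_{r'})$ in Eq.~(\ref{omega}). Subtract the same coefficient with
the inner sites deleted. The unknown self-energy cancels, and we are left
with
\begin{equation}
\omega\big(c(r),Mb(r')\big)+\omega\big(c(r'),M^\dagger b(r)\big)=0 ,
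\end{equation}
where $M$ is again the inner Green function multiplied by the end bonds.
Since $M$ commutes with $\Theta$, this reads
\begin{equation}
\omega\big(c(r),Mb(r')\big)=\omega\big(b(r),Mc(r')\big).
\end{equation}
The last relation is complex linear in $M$, so by Lemma~1 it holds for
every $4\times4$ matrix. In particular, $b(r)\ne0$ and $c(r)=0$ force
$c(r')=0$.

Now take any finite-dimensional subspace of $\mathfrak h_+(E)$. For a large
enough box the map $KZ^\dagger$ is injective on it. Fix a nonzero $e$ in
the subspace and a site $r$ with $b(r)\ne0$. If $c$ vanishes within the
distance $d_0$ of $r$, it vanishes on the whole rim, and so $e'=0$. Hence
\begin{equation}
\dim\mathfrak h_+(E)\le4(2d_0+1)^3 .
\end{equation}
Lemma~3 now applies to the projection $Q$ on $\bar v>0$ and gives $Q=0$. By
time reversal $\bar v=0$. Together with Eq.~(\ref{limit}), this completes
the proof of Theorem~2. $\square$

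\section{Conclusions and Discussions}
\label{sec:dac}

We have proved that the level repulsion observed in
Ref.~\onlinecite{CWS} holds with probability one, for all levels and
throughout the flux cycle. The result covers every disorder strength and
every belt from $24\times24$ upward, and it extends to the 3D Luttinger
model. In the 2DHG the small Rashba term is needed for the proof. At
$V_R=0$ the operator $e^{i\pi S_z}$ is conserved, no mixer exists, and
levels in different sectors do not repel.

We have also shown that Landau-Zener tunneling at infinite circumference
does not bring the transfer back. The spin modulation of the clean belt is
proportional to the asymptotic velocity, and arbitrarily weak disorder
makes this velocity zero. The argument uses no information about
localization, so it holds in any metallic phase of the slab. It does not
exclude the dissipative accumulation sustained by a steady
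field,\cite{edge} since the field in our limit tends to zero.

Three questions are not settled here. First, we have not computed the SHC,
whose finite value in the disordered 2DHG still rests on perturbative and
numerical work.\cite{BZ,CWS} Second, we give no lower bound on the gaps in
Theorem~1 and no rate of convergence in Theorem~2. Third, the width is held
fixed while the cycle is made slow, although it can be arbitrarily large.
If the width is sent to infinity first, the two edges decouple, and a
protected helical channel, where one exists, can retain
spin.\cite{FK,BC} A null result in that order of limits would therefore
require an additional hypothesis excluding such channels.

\begin{thebibliography}{99}
\bibitem{MNZ} S. Murakami, N. Nagaosa, and S.-C. Zhang, Science
\textbf{301}, 1348 (2003).
\bibitem{Sinova} J. Sinova \textit{et al.}, Phys. Rev. Lett. \textbf{92},
126603 (2004).
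\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. B \textbf{23}, 5632 (1981).
\bibitem{SSWH} D. N. Sheng, L. Sheng, Z. Y. Weng, and F. D. M. Haldane,
cond-mat/0504218.
\bibitem{CWS} W. Q. Chen, Z. Y. Weng, and D. N. Sheng, cond-mat/0508116.
\bibitem{BZ} B. A. Bernevig and S.-C. Zhang, cond-mat/0411457.
\bibitem{Nomura} K. Nomura, J. Sinova, N. A. Sinitsyn, and A. H. MacDonald,
cond-mat/0506189.
\bibitem{gaps} \textit{Distribution of spectral-flow gaps in the Rashba
model with disorder: a new universality}, cond-mat/0611696.
\bibitem{edge} K. Nomura \textit{et al.}, cond-mat/0508532.
\bibitem{clean} T. D. Stanescu and V. Galitski, cond-mat/0606670;
E. B. Sonin, arXiv:0909.3156.
\bibitem{vNW} J. von Neumann and E. Wigner, Phys. Z. \textbf{30}, 467
(1929).
\bibitem{MN} A. Mallick and P. A. Narayanan, arXiv:1808.05820.
\bibitem{NNS} S. Naboko, R. Nichols, and G. Stolz, arXiv:1001.3440.
\bibitem{Mallick} A. Mallick, arXiv:1607.05989; A. Mallick and D. R. Dolai,
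arXiv:1709.01774.
\bibitem{FL} M. Faust and W. Liu, arXiv:2605.01212; D. Li,
arXiv:2609.37364.
\bibitem{MS} D. Macera and S. Sodin, arXiv:2110.00097.
\bibitem{JL} V. Jak\v{s}i\'c and Y. Last, Invent. Math. \textbf{141}, 561
(2000); Duke Math. J. \textbf{133}, 185 (2006).
\bibitem{SS} B. Simon and T. Spencer, Commun. Math. Phys. \textbf{125}, 113
(1989).
\bibitem{Putnam} C. R. Putnam, \textit{Commutation Properties of Hilbert
Space Operators and Related Topics} (Springer, 1967).
\bibitem{CWS3} W. Q. Chen, Z. Y. Weng, and D. N. Sheng, cond-mat/0502570.
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \textit{Real Algebraic
Geometry} (Springer, 1998); J. Harris, \textit{Algebraic Geometry: A First
Course} (Springer, 1992).
\bibitem{BES} J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math.
Phys. \textbf{35}, 5373 (1994).
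\bibitem{Yafaev} D. R. Yafaev, \textit{Mathematical Scattering Theory:
General Theory} (American Mathematical Society, 1992).
\bibitem{FK} L. Fu and C. L. Kane, cond-mat/0606336.
\bibitem{BC} A. Bols and C. Cedzich, arXiv:2203.05474.
\end{thebibliography}

\end{document}
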